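\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\DP}{DP}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
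\DeclareMathOperator{\dv}{div}

\title{Zeros of the Goss zeta function for arbitrary curves and places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a curve over $\F_q$ and let $\infty$ be a closed point of degree $d$. Kramer-Miller and Upton gave a formula for the Newton slopes of the Goss zeta function of $X-\infty$ when $X$ is ordinary. We show that this formula fails whenever $d>1$, and we find the polygon that replaces it. With no hypothesis on $X$, $q$ or $d$, and for all exponents outside a closed set of measure zero, we determine the valuations of the coefficients of the zeta function up to a bounded error. All but finitely many slopes then have multiplicity at most $d$, and for almost all exponents each multiplicity from $1$ to $d$ occurs infinitely often. Over $\F_2$ we obtain the polygon, up to a bounded error, for every irrational exponent. Over $\F_4$ we show that there can be uncountably many exceptions.
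\end{abstract}

\tableofcontents

\section{Introduction}

The Goss zeta function is the analogue of the Riemann zeta function for a global function field, with values in characteristic $p$. For each $p$-adic exponent it is an entire power series. The Riemann hypothesis in this setting asks for the Newton polygon of that series, and above all for the number of zeros that can share an absolute value.

Throughout, $X$ is a smooth, projective, geometrically connected curve of genus $g$ over $\F_q$, with function field $K$. We fix a closed point $\infty$ of degree $d$ and let $A$ be the coordinate ring of $X-\infty$. We write
\[ q=p^b,\qquad r=q^d=p^e. \]
Choose a uniformizer $\pi\in K$ at $\infty$, so that $K_\infty=\F_r(\!(\pi)\!)$. Let $\C_\infty$ be a completed algebraic closure of $K_\infty$, with valuation $v$ normalized by $v(\pi)=1$.

\subsection{Background on the zeta function}

\subsubsection{The zeta function}

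Each $\alpha\in K_\infty^\times$ is the product of a constant, a power of $\pi$ and a $1$-unit $\br{\alpha}$. For a fractional ideal $\fa$ with $\fa^m=(\alpha)$, let $\br{\fa}$ be the unique $1$-unit of $\C_\infty$ whose $m$-th power is $\br{\alpha}$. For $y\in\Z_p$ put
\[ S_N(y)=\sum_{\fa\subseteq A,\ \deg\fa=N}\br{\fa}^y,\qquad Z(T,y)=\sum_{N\geq0}S_N(y)T^N. \]
Then $Z(x^{-1},-y)$ is the Goss zeta function of $A$ \cite[\S8]{Goss-book}. We write $\NP_y$ for the Newton polygon of $Z(T,y)$, viewed as a convex function. It does not depend on $\pi$. Its slopes play the role of the real parts of the zeros.

\subsubsection{Earlier work on the zeros}

For $A=\F_q[\theta]$ every slope has multiplicity one. This was proved by Wan \cite{Wan} and Diaz-Vargas \cite{DV} for $q=p$, and by Sheats \cite{Sheats} in general. Goss \cite{Goss-RH} conjectured that for any $A$ all but finitely many slopes have multiplicity one. He later found that trivial zeros can force infinitely many slopes of multiplicity $d$ \cite{Goss-impact}. B\"ockle \cite{Bockle} computed all slopes for one supersingular elliptic curve of class number one, and Qiu \cite{Qiu} studied special values for curves of higher genus.

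The most general statement is that of Kramer-Miller and Upton \cite[Theorem 1.5]{KU}. It asserts that for ordinary $X$ the slope $0$ has multiplicity $g-1+d$, and that the positive slopes are those of $\F_r[\theta]$, divided by $d$ and repeated $d$ times. They expect that for non-ordinary $X$ only the first $g-1+d$ slopes change \cite[Remark 1.6]{KU}. Their matrix method has since been applied to Pellarin $L$-series by Luo and Hu \cite{LH}.

\subsubsection{Places of higher degree}

Let $X=\PP^1$ and let $\infty$ be a prime $\pi$ of $\F_q[\theta]$. Then $(1-T)Z(T,y)$ is the identity component of the $\pi$-adic zeta function of $\F_q[\theta]$. Its zeros are understood for $d=1$ \cite{DP}. Thakur \cite{Thakur} gave results and conjectures for $d\leq2$, and showed that the naive Riemann hypothesis must be modified for $d=2$.

The formula of \cite{KU} must also be modified. Take $q=2$, $\pi=\theta^2+\theta+1$ and $y=21$. Then $S_N(y)$ is the sum of $f^{21}$ over the polynomials $f$ of degree at most $N$ that are prime to $\pi$. Thus
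\[ Z(T,21)=(1+\pi^{21}T^2)\Bigl(1+\bigl(1+\theta^{21}+(\theta+1)^{21}\bigr)T+(\theta+\theta^4)(\theta+\theta^{16})(\theta^4+\theta^{16})T^2\Bigr). \]
The slopes are $0,6,\frac{21}2,\frac{21}2$. The slope $6$ is simple, although $X$ is ordinary and $d=2$.

\subsection{Main results}

\subsubsection{The digit polygon}

Let $s_q$ denote the sum of the base $q$ digits. For an integer $m>0$ let $[m]\in\{1,\dots,r-1\}$ be congruent to $m$ modulo $r-1$, and put $[0]=0$.

\begin{definition}
A \emph{composition in $y$} is a sequence $m_1,m_2,\dots$ of non-negative integers, almost all zero, whose base $p$ digits in each position add up to at most the digit of $y$ in that position. Let $m_0\in\{1,\dots,r-1\}$ be congruent to $-\sum_{l\geq1}m_l$ modulo $r-1$. The \emph{weight} and the \emph{rank} of the composition are
\[ \sum_{l\geq1}l\,m_l\qquad\text{and}\qquad\frac1{q-1}\min_{0\leq i<b}\ \sum_{l\geq0}s_q\bigl([p^im_l]\bigr). \]
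For $n\in\Z$ let $h_y(n)$ be the least weight of a composition in $y$ of rank at least $n$, or $+\infty$ if there is none. The \emph{digit polygon} $\DP_y$ is the lower convex hull of the points $(N,h_y(N+1-g))$ for $N\geq0$. An exponent $y\notin\Z_{\geq0}$ is \emph{exceptional} if $\NP_y-\DP_y$ is unbounded.
\end{definition}

The function $h_y$ depends only on $y$, $q$ and $d$. It vanishes exactly for $n\leq d$, it is finite everywhere if $y\notin\Z_{\geq0}$, and it is computed by a greedy algorithm (Proposition \ref{p:gap}). For $d=1$ its values are the valuations of the power sums of $\F_q[\theta]$ (Remark \ref{r:d=1}), so $\DP_y$ is then the polygon of \cite{KU}.

\subsubsection{Distribution of the zeros}

\begin{theorem}\label{t:main}
Let $X$, $q$ and $\infty$ be arbitrary.
\begin{enumerate}
\item We have $v(S_N(y))\geq h_y(N+1-g)$ for all $y$ and $N$.
\item There is an open set $U\subseteq\Z_p$ of Haar measure one such that for each $y\in U$,
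\[ v(S_N(y))=h_y(N+1-g)+O(1)\qquad(N\to\infty). \]
In particular, no element of $U$ is exceptional.
\item If $y$ is not exceptional, then all but finitely many slopes of $\NP_y$ have multiplicity at most $d$.
\item For almost all $y$, each of $1,\dots,d$ is the multiplicity of infinitely many slopes of $\NP_y$.
\end{enumerate}
\end{theorem}

By (4), the bound in (3) is sharp. It also follows that for $d>1$ the formula of \cite{KU} fails on every curve for almost every $y$. In the following cases there is no error term and there are no exceptions.

\begin{theorem}\label{t:exact}
Let $X=\PP^1$. Suppose that $q=2$, or that $q=p$ and $d\leq3$. Then $\NP_y=\DP_y$ for every $y\in\Z_p$, and every positive slope has multiplicity at most $d$.
\end{theorem}

\subsubsection{Exceptional exponents}

Over $\F_2$ we can replace the null set by an explicit countable set.

\begin{theorem}\label{t:two}
Let $q=2$, and let $X$ and $\infty$ be arbitrary. Then every exceptional exponent is rational. In particular, for every irrational $y\in\Z_2$, all but finitely many slopes have multiplicity at most $d$.
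\end{theorem}

For $d=1$ this is Goss's conjecture for all curves over $\F_2$ and all irrational exponents. The first assertion does not extend to all $q$.

\begin{theorem}\label{t:example}
Let $X$ be the elliptic curve $Y^2+Y=x^3$ over $\F_4$ and let $\infty$ be its origin. For every infinite set $I\subseteq\Z_{\geq0}$, the exponent $y=9\sum_{\nu\in I}4^\nu$ is exceptional.
\end{theorem}

Hence the expectation in \cite[Remark 1.6]{KU} fails even for $g=d=1$.

\begin{remark}
We do not know whether the bound on multiplicities also holds at exceptional exponents. We have neither a proof nor a counterexample, so Goss's conjecture for \emph{every} $y$ remains open.
\end{remark}

\subsection{Outline and summary}

\subsubsection{Summary of the proof}

We use neither the trace formula nor the results of \cite{KU}. Following Carlitz and Sheats, we expand $S_N(y)$ as a sum over compositions. Those of small rank contribute zero. Among the others we show that the greedy one is the unique lightest. For $d=1$ this is a form of the main combinatorial result of \cite{Sheats}. Our proof is short, and it also shows that a composition of nearly minimal weight agrees with the greedy one except in the low digits of $y$.

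It remains to control a sum over divisor classes that involves only the low digits. We prove that this sum is non-zero for one truncated exponent by separating the classes with linear functionals. Reduction at an auxiliary prime extends this to a positive proportion of truncations. A degree count then bounds the order of vanishing at $\infty$. For $q=2$ the same sum is a combination of theta functions, evaluated at a formal point of the Jacobian built from the digits of $y$. We show that this point is generic when $y$ is irrational.

\subsubsection{Outline of article}

The combinatorics is in \S\ref{s:arrays}. In \S\ref{s:sums} we apply it to power sums, and prove Theorem \ref{t:exact} and parts (1) and (3) of Theorem \ref{t:main}. Parts (2) and (4) are proved in \S\ref{s:general}. Theorems \ref{t:two} and \ref{t:example} are proved in \S\ref{s:exceptional}.

\section{Digit arrays}\label{s:arrays}

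In this section we write $h=h_y$.

\subsection{Basic definitions}

\subsubsection{Arrays and carries}

A \emph{cell} is a pair $(l,\kappa)\in\Z_{\geq0}\times\Z/e\Z$. It lies on \emph{level} $l$ and in \emph{column} $\kappa$. An \emph{array} consists of finitely many tokens distributed among the cells. If column $\kappa$ contains $c_\kappa$ tokens, we put, for $i\in\Z/b\Z$,
\begin{equation}\label{eq:mu}
\bar c_i=\sum_{\kappa\equiv i\bmod b}c_\kappa,\qquad \mu_i=\frac1{q-1}\sum_{a=0}^{b-1}p^a\bar c_{i+a},\qquad\text{so that}\quad p\mu_{i+1}-\mu_i=\bar c_i.
\end{equation}
A \emph{carry into column $\kappa$} replaces $p$ tokens in a cell $(l,\kappa-1)$ by one token in $(l,\kappa)$. It lowers $\mu_i$ by one for $i\equiv\kappa\bmod b$ and fixes the other $\mu_i$.

Let $m$ be the sum of $p^\kappa$ over the tokens on one level. Carrying as long as possible leaves the base $p$ digits of $[m]$ on that level. Thus the resulting \emph{reduced} array, and the number of carries into each class modulo $b$, do not depend on the order of the carries.

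A cell is \emph{full} if it has $p-1$ tokens. A reduced array is \emph{stacked} if every cell below a non-empty cell is full. Such an array is determined by the vector $c$. To \emph{stack} a token is to put it in the lowest non-full cell of its column. Adding a token to a reduced array at $(l,\kappa)$ triggers carries into $\kappa+1,\dots,\kappa+a$, where $a\leq e$ is the number of consecutive full cells starting from $(l,\kappa)$.

\subsubsection{Placements}

Write $y=w_1+w_2+\cdots$, where $w_1\leq w_2\leq\cdots$ are powers of $p$ and none occurs $p$ times. We call these the \emph{atoms} of $y$, and we put $\col p^\nu=\nu\bmod e$. For an integer $j\geq0$ we define $c(j)$, $\bar c(j)$ and $\mu(j)$ by taking one token for each atom of $j$.

A \emph{placement} $k$ assigns a level $k_s$ to each atom $w_s$, with $k_s=0$ for almost all $s$. It gives a composition $m_l=\sum_{k_s=l}w_s$ ($l\geq1$) of weight $\wt k=\sum k_sw_s$. The \emph{array of $k$} has the digits of $[m_l]$ on level $l$, for each $l\geq0$. The rank of the composition is $\min_i\mu_i$ of this array.

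We say $k$ is \emph{normalized} if $k_s\geq k_{s+1}$ whenever $w_s=w_{s+1}$. Each composition comes from a unique normalized placement. The total number of placements giving it is a product of multinomial coefficients with top entry less than $p$, so it is prime to $p$.

\subsection{The greedy placement}

Fix $n$ with $h(n)<\infty$. Call a placement \emph{admissible} if its rank is at least $n$. We build the array of a placement as follows. Take $s_0$ so large that all placements under discussion vanish beyond $s_0$. Start with the digits of $m_*$ on level $0$, where
\[ 1\leq m_*\leq r-1,\qquad m_*\equiv-(w_1+\dots+w_{s_0})\bmod r-1. \]
For $s=s_0,\dots,1$ in turn, \emph{drop} a token in the cell $(k_s,\col w_s)$ and reduce. At each moment the \emph{slack} is the vector $\sigma\in\Z^{\Z/b\Z}$ given by
\[ \sigma_i=\mu_i(\text{current array})+\mu_i(\text{atoms not yet dropped})-n. \]
It changes only through carries, and each carry lowers one coordinate by one. A partial placement extends to an admissible one if and only if $\sigma\geq0$, since the remaining atoms can be put on distinct empty levels.

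Say that a level $l$ is \emph{allowed} for column $\kappa$ if the carries triggered by a token at $(l,\kappa)$ would keep $\sigma\geq0$. Let $\ell_\kappa$ be the lowest allowed level. The \emph{greedy placement} $k^*$ drops every atom on the lowest allowed level. It is the lexicographically least admissible placement, reading from the large atoms down, so it does not depend on $s_0$.

\begin{lemma}\label{l:stacked}
The numbers $\ell_\kappa$ never decrease while an admissible placement is built. While $k^*$ is built, the following hold at every moment.
\begin{enumerate}
\item Column $\kappa$ is full below level $\ell_\kappa$ and empty above it. In particular, the array is stacked.
\item If $\sigma_i>0$ and $\kappa\equiv i\bmod b$, then $c_{\kappa-1}\leq c_\kappa+p-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The total number of carries does not depend on the order of the tokens. So a level that is not allowed stays so after further tokens are dropped.

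A non-full cell is always allowed, so column $\kappa$ is full below $\ell_\kappa$. The rest of (1) holds at the start. Suppose a token is dropped at $(l,\kappa)$, with $l=\ell_\kappa$, and triggers $a$ carries. Only the cell $(l,\kappa+a)$ can gain tokens. It is enough to show that afterwards no level $l'<l$ is allowed for column $\kappa+a$. A token at $(l',\kappa)$ was not allowed, so it would have triggered the same $a$ carries followed by some more. The additional ones are among those triggered by a token at $(l',\kappa+a)$. Hence the latter is now not allowed.

For (2) we may assume $e>1$. A token in column $\kappa-1$ on level $\lfloor c_\kappa/(p-1)\rfloor$ triggers at most one carry, so this level is allowed. Now use $c_{\kappa-1}\leq(p-1)(\ell_{\kappa-1}+1)$.
\end{proof}

In particular, $k^*_s$ is non-increasing in $s$ within each column, and $k^*$ is normalized. The main result of this section is the following.

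\begin{proposition}\label{p:gap}
Let $k\neq k^*$ be a normalized admissible placement, and let $s$ be the largest index with $k_s\neq k_s^*$. Then $\wt k>\wt k^*$. If $u<w_s/r$ is a power of $p$ that is not an atom of $y$, then $\wt k\geq\wt k^*+u/2$.
\end{proposition}
\begin{proof}
We construct an admissible $k'$ that agrees with $k^*$ at all indices $\geq s$, such that $\wt k-\wt k'$ is positive, and at least $u/2$ if $u$ is given. Normalizing $k'$ affects only indices below $s$. The proposition then follows by induction on $s$.

Put $w=w_s$ and renumber the columns as $0,\dots,e-1$ so that $\col w=0$. Take the numbers $\ell_\kappa$ just before $w_s$ is dropped. Then $k_s>\ell_0$, and $k_{s'}\geq\ell_{\col w_{s'}}$ for all $s'<s$. Suppose that $k_{s'}=\ell_0$ for some $s'<s$ with $\col w_{s'}=0$. Then $w_{s'}\leq w/2$ because $k$ is normalized, and we obtain $k'$ by exchanging $k_s$ and $k_{s'}$. We may therefore assume that $E(k)\geq0$, where
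\[ E(k)=\sum_{s'\leq s}(k_{s'}-\ell_{\col w_{s'}})w_{s'}-\sum_{s'\leq s,\ \col w_{s'}=0}w_{s'}. \]
Define $k'$ by dropping $w_s$ on level $\ell_0$ and then stacking the remaining atoms, largest first. Stacking causes no carries, so $k'$ is admissible. As $\wt k-\wt k'=E(k)-E(k')$, it remains to bound $E(k')$.

After $w_s$ has been dropped, write $c_\kappa=(p-1)\ell_\kappa+\rho_\kappa$. We have $\rho_\kappa\geq0$ and $\rho_0\leq p-1$. We claim that
\begin{equation}\label{eq:rho}
\sum_{\kappa=0}^{e-1}p^\kappa\rho_\kappa\leq r-1.
\end{equation}
If $w_s$ triggers $e$ carries, then every level was allowed. So all $\ell_\kappa$ vanish and $\rho=(1,0,\dots,0)$. Otherwise dropping $w_s$ raises the sum in \eqref{eq:rho} by exactly one, and we must check that the cells $(\ell_\kappa,\kappa)$ were not all full. If they were, the level $\min\ell_\kappa$ would be entirely full and allowed for some column. Then all $\ell_\kappa$ would vanish and $w_s$ would trigger $e$ carries. This proves \eqref{eq:rho}.

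Put $\rho'_0=\max(\rho_0-1,0)$ and $\rho'_\kappa=\rho_\kappa$ for $\kappa>0$. Then $\sum p^\kappa\rho'_\kappa\leq r-2$. (If $\rho_0=0$, the sum in \eqref{eq:rho} is divisible by $p$.) Let $u_{\kappa,0}\geq u_{\kappa,1}\geq\cdots$ be the atoms in column $\kappa$ that are smaller than $w$, followed by zeros. Then
\begin{equation}\label{eq:u}
u_{\kappa,m}\leq p^\kappa w/r^{\nu+1},\qquad \nu=\lfloor m/(p-1)\rfloor.
\end{equation}
The atom $w_s$ contributes $-w$ to $E(k')$. There are at most $p-2$ further copies of $w$, and each contributes at most $0$. Allowing for the room taken by these copies, we get
\begin{align*}
E(k')&\leq-w+\sum_{\kappa}\sum_{m\geq0}\Bigl\lfloor\frac{\rho'_\kappa+m}{p-1}\Bigr\rfloor u_{\kappa,m}\\
&<-w+\sum_\kappa\sum_{\nu\geq0}\bigl(\rho'_\kappa+\nu(p-1)\bigr)\frac{p^\kappa w}{r^{\nu+1}}
=-w+\frac{w}{r-1}\Bigl(1+\sum_\kappa p^\kappa\rho'_\kappa\Bigr)\leq0.
\end{align*}
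The second inequality is strict because $u_{\kappa,m}=0$ for large $m$. Finally, write $u=p^\kappa w/r^{\nu+1}$, where $\nu\geq1$. For $m=\nu(p-1)$ the two sides of \eqref{eq:u} differ by at least $u/2$, and $u_{\kappa,m}$ has a positive coefficient above. Hence $E(k')\leq-u/2$.
\end{proof}

\subsection{Growth of the digit polygon}

\begin{proposition}\label{p:growth}
For all $n\in\Z$ we have $h(n+d)\geq r\,h(n)+n/d$. Consequently
\[ \DP_y(x+d)\geq r\DP_y(x)+(x+1-g)/d\qquad(x\geq0). \]
\end{proposition}
\begin{proof}
We may assume $n>0$ and $h(n+d)<\infty$. Let $k^*$ be the greedy placement for $n+d$. Each level of a reduced array contributes at most $d$ to $\mu_i$. So $k^*$ uses a level $\lambda\geq n/d$, and we may take $\lambda$ to be the level of the smallest atom of some column.

Define $k$ by giving the $m$-th smallest atom of each column the level that $k^*$ gives to the $(m+p-1)$-th, or level $0$ if there is no such atom. The second atom is at least $r$ times the first, so $r\wt k\leq\wt k^*-\lambda$. The array of $k^*$ is obtained from that of $k$ by adding $p-1$ tokens to each column, some perhaps on level $0$, and reducing. This raises each $\mu_i$ by at most $d$. Hence $k$ has rank at least $n$.

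For the last statement, extend $\DP_y$ by zero to $x<0$. The right side is then convex, and at each integer $x$ it is at most $h(x+d+1-g)$.
\end{proof}

\subsection{Vanishing of the slack}

While $k^*$ is built, \emph{time $t$} will mean the moment at which exactly the atoms $\geq p^t$ have been dropped. The remaining atoms are then those of the integer $y\bmod p^t$. Larger values of $t$ come earlier.

\begin{proposition}\label{p:slack}
For each $t\geq0$ there is an open set $U(t)\subseteq\Z_p$ of measure one with the following property. If $y\in U(t)$, and $n$ is sufficiently large with $h(n)<\infty$, then $\sigma=0$ at time $t$.
\end{proposition}
\begin{proof}
Let $M$ be a large constant depending only on $q$ and $d$. Let $U(t)$ be the set of $y$ for which there exist $t_2>t_1\geq t$ as follows.
\begin{enumerate}
\item[(a)] For each $i\in\Z/b\Z$ there is $t'\in[t,t_1]$ such that $j=y\bmod p^{t'}$ satisfies $\mu_{i'}(j)>\mu_i(j)+2^bd$ for all $i'\neq i$.
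\item[(b)] There are at least $M$ atoms in $[p^{t_1},p^{t_2})$, and all of them lie in column $0$.
\end{enumerate}
This set is open. If $b>1$, the differences $\mu_{i'}(j)-\mu_i(j)$ for $t'\in b\Z$ form a centered, non-degenerate random walk in dimension $b-1$. By the central limit theorem their minimum is unbounded above with positive probability. By Kolmogorov's zero-one law this probability is one. The pattern in (b) almost surely occurs arbitrarily far out. Thus $U(t)$ has measure one.

We first show that some coordinate of $\sigma$ vanishes at time $t_1$. For large $n$, some atom $\geq p^{t_2}$ is placed on a positive level. Then $e$ consecutive carries were not allowed, so $\sigma_i<d$ at time $t_2$ for some $i$. Suppose that all coordinates are positive at time $t_1$. Then $d>1$, and by Lemma \ref{l:stacked}(2) the numbers $c_\kappa$ differ by at most $e(p-1)$ at time $t_2$ and at time $t_1$. Put
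\[ \lambda_\kappa=\frac1{r-1}\sum_{a=0}^{e-1}p^ac_{\kappa+a}. \]
Then $\lambda_i-\lambda_{i+b}$ is bounded in terms of $r$ at both times. A carry into $\kappa$ lowers $\lambda_\kappa$ by one and fixes the other $\lambda_{\kappa'}$. So the carries between the two times change $\lambda_i-\lambda_{i+b}$ by less than $d$. Each atom in (b) changes it by the same non-zero amount. This is impossible for large $M$.

Now fix $i$ and consider the time $t'$ given by (a). Let $x$ be the vector $\mu$ of the current array, and put $\varepsilon_a=\max x-x_a$. If $\sigma_a>0$, then \eqref{eq:mu} and Lemma \ref{l:stacked}(2) give
\[ p\varepsilon_{a+1}+\varepsilon_{a-1}-(p+1)\varepsilon_a=\bar c_{a-1}-\bar c_a\leq d(p-1), \]
so $\varepsilon_{a+1}\leq2\varepsilon_a+d$. Start at an index with $\varepsilon_a=0$ and move forward until reaching an index $i'$ with $\sigma_{i'}=0$. Then $\varepsilon_{i'}\leq2^bd$, and
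\[ \mu_{i'}(j)=n-x_{i'}\leq n-x_i+2^bd\leq\mu_i(j)+2^bd. \]
Hence $i'=i$. So $\sigma_i=0$ at time $t'$, and therefore at time $t$.
\end{proof}

\section{Power sums}\label{s:sums}

\subsection{The initial setup}

From now on $n=N+1-g$. Fix an integer $H>0$ such that $\br{\fa}^H\in K$ for all $\fa$. Let $\cD_N$ be a set of divisors prime to $\infty$ that represent the classes of degree $N$. For $D\in\cD_N$ let $V_D=L(D)$ be the Riemann--Roch space. It has dimension at least $n$, with equality if $N>2g-2$.

Write $f=\sum_{l\geq0}a_l(f)\pi^l$ for $f\in V_D$. The maps $a_l:V_D\to\F_r$ are $\F_q$-linear. To an array we attach the function $\prod a_l^{p^\kappa}$ on $V_D$, with one factor for each token. Carries do not change this function. We call it $M_k$ for the array of a placement $k$, and $M_c$ for the stacked array with column counts $c$.

The ideals in the class of $D$ are the divisors $D+\dv f$ with $a_0(f)\neq0$, and each arises from $q-1$ functions $f$. Expanding $(f/a_0(f))^y$ as a product over the atoms gives
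\begin{equation}\label{eq:expansion}
S_N(y)=-\sum_{D\in\cD_N}\br{D}^y\sum_k\pi^{\wt k}\sum_{f\in V_D}M_k(f).
\end{equation}
The functions with $a_0(f)=0$ do not contribute, because $m_0>0$.

\subsection{Sums over vector spaces}

Let $V$ be an $\F_q$-vector space with coordinates $z_1,\dots,z_n$. We consider forms on $V$ with coefficients in any extension of $\F_q$. If $G$ has degree $(p-1)n$, let $\{G\}$ be its coefficient of $(z_1\cdots z_n)^{p-1}$. The following lemma is standard. It combines the Chevalley--Warning argument with Glynn's formula for $\det^{p-1}$ \cite{Glynn}.

\begin{lemma}\label{l:sum}
Let $G_0,\dots,G_{b-1}$ be forms of degrees $\bar c_0,\dots,\bar c_{b-1}$. Define $\mu$ by \eqref{eq:mu}, and put $\Sigma=\sum_{f\in V}\prod_iG_i(f)^{p^i}$.
\begin{enumerate}
\item If $\mu_i<n$ for some $i$, then $\Sigma=0$.
\item If $\bar c_i=(p-1)n$ for all $i$, then $\Sigma=(-1)^n\prod_i\{G_i\}^{p^i}$.
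\item We have $\{G\}=0$ if the $p$-th power of a linear form divides $G$. For linear forms $\lambda_1,\dots,\lambda_m$, the coefficient $\{(\lambda_1\cdots\lambda_m)^{p-1}G'\}$ vanishes if they are dependent. Otherwise it equals $\{G'|_{V'}\}$, where $V'$ is their common kernel, with coordinates $z'_a$ such that $\bigwedge\lambda_a\wedge\bigwedge z'_a=\bigwedge z_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a monomial from each $G_i$, and suppose that a coordinate $z$ occurs in them with exponents $\alpha_i$. The sum over $z\in\F_q$ is $-1$ if $\sum p^i\alpha_i$ is a positive multiple of $q-1$, and is zero otherwise. In the first case, cyclic carrying turns $\alpha$ into $(p-1,\dots,p-1)$. So $\mu(\alpha)\geq(1,\dots,1)$, with equality only if $\alpha=(p-1,\dots,p-1)$. Adding over the coordinates gives (1) and (2).

The top graded piece of the polynomial ring modulo $p$-th powers of linear forms is a line. The group $\mathrm{GL}_n$ acts on it by a character, and the action of scalars shows that this character is $\det^{p-1}$. Now (3) follows by changing coordinates.
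\end{proof}

We apply this to an array by letting a token at $(l,i+bm)$, with $0\leq i<b$, contribute the linear form $a_l^{q^m}$ to $G_i$. By (1), only admissible placements contribute to \eqref{eq:expansion}. This proves Theorem \ref{t:main}(1). Let $c$ be the final array of $k^*$. By Proposition \ref{p:gap}, there is $\epsilon\in\F_p^\times$ with
\begin{equation}\label{eq:leading}
S_N(y)=\epsilon\,\pi^{h(n)}\sum_{D\in\cD_N}\sum_{f\in V_D}M_c(f)+\text{terms of larger valuation}.
\end{equation}

\begin{remark}\label{r:d=1}
Let $d=1$ and $n\geq1$. The final slack has a zero coordinate, as in the proof of Proposition \ref{p:slack}. If $\sigma\neq0$, choose $i$ with $\sigma_i$ maximal and $\sigma_{i+1}<\sigma_i$. Then \eqref{eq:mu} gives $c_{i-1}-c_i\geq p$, contradicting Lemma \ref{l:stacked}(2). So $\sigma=0$ and $M_c=(a_0\cdots a_{n-1})^{q-1}$. For $A=\F_q[\theta]$ we get $v(S_{n-1}(y))=h(n)$. Together with Proposition \ref{p:growth}, this recovers the theorem of Sheats.
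\end{remark}

\subsection{Multiplicities and the projective line}

\begin{proof}[Proof of Theorem \ref{t:main}(3)]
If $y\in\Z_{\geq0}$ there are only finitely many slopes. Otherwise $\DP_y\leq\NP_y\leq\DP_y+C$ for some $C$. Suppose that a segment of $\NP_y$ of length at least $d+1$ ends at $x+d$. Since $\NP_y\geq0$, we have $(d+1)\NP_y(x)\geq\NP_y(x+d)$. Proposition \ref{p:growth} now gives
\[ (d+1)(\DP_y(x)+C)\geq r\DP_y(x)+(x+1-g)/d. \]
As $r\geq d+1$, we conclude that
\begin{equation}\label{eq:end}
x+d\leq g-1+d+d(d+1)C.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
Let $N>0$ be a vertex of $\DP_y$. Then $h(n+1)>h(n)$. As $b=1$, the final slack is zero, so Lemma \ref{l:sum}(2) applies to $M_c$. The linear forms from the full cells are independent, by Hermite interpolation on $\PP^1$. Their common kernel is the space of sections of a line bundle, of dimension $m$ say. On this space the rest of $M_c$ is $\prod\lambda_\kappa^{\rho_\kappa}$. Here the $\lambda_\kappa$ are evaluations at the $d$ geometric points above $\infty$, and
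\[ 0\leq\rho_\kappa<p-1,\qquad \sum\rho_\kappa=(p-1)m. \]
If $p=2$ then $m=0$, and if $d\leq3$ then $m\leq2$. For $m\leq1$ we clearly have $\{M_c\}\neq0$. For $m=2$ there are three pairwise independent forms, and $\{M_c\}$ is a non-zero multiple of $\binom{\rho_2}{p-1-\rho_0}\neq0$.

By \eqref{eq:leading}, $\NP_y$ passes through every vertex of $\DP_y$, so the polygons agree. The last claim follows from \eqref{eq:end} with $C=0$.
\end{proof}

\subsection{Reduction to the low digits}

\begin{definition}
Let $j\geq0$ be an integer. A vector $c\in\Z_{\geq0}^{\Z/e\Z}$ is \emph{complementary} to $j$ if there is an integer $n\geq\max(1,g)$ with $\bar c_i+\bar c_i(j)=(p-1)n$ for all $i$. In this case we put $N=n+g-1$ and
\[ W(c,j)=\sum_{D\in\cD_N}\br{D}^j\sum_{f\in V_D}M_c(f)f^j. \]
We let $\omega(c,j)$ be the weight obtained by stacking the atoms of $j$, largest first, on the stacked array $c$.
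\end{definition}

\begin{proposition}\label{p:low}
Let $j=y\bmod p^t$, and let $u<p^t/r$ be a power of $p$ that is not an atom of $y$. Let $n\geq\max(1,g)$, and suppose that at time $t$ the slack is zero and the array is $c$. If $v(W(c,j))-\omega(c,j)<u/(2H)$, then
\[ v(S_N(y))-h(n)=v(W(c,j))-\omega(c,j). \]
\end{proposition}
\begin{proof}
By \eqref{eq:mu}, $c$ is complementary to $j$. We compute \eqref{eq:expansion} modulo terms of valuation at least $h(n)+u/(2H)$. Since $v(\br D-1)\geq1/H$, we may replace $\br D^y$ by $\br D^j$. By Proposition \ref{p:gap}, we may keep only the placements whose normalization agrees with $k^*$ on the atoms $\geq p^t$. After time $t$ the greedy placement just stacks, so these atoms contribute $h(n)-\omega(c,j)$ to the weight. Summing over the levels of the atoms of $j$ leaves $\epsilon\,\pi^{h(n)-\omega(c,j)}W(c,j)$ with $\epsilon\in\F_p^\times$.
\end{proof}

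\section{General curves}\label{s:general}

\subsection{Statement of the main technical result}

\begin{proposition}\label{p:nonvanishing}
For a suitable choice of the sets $\cD_N$, there are positive integers $\Delta,B,\tau,\Pi$ with the following property. Call $j\geq0$ \emph{good} if, for each class in $\Z/\tau\Z$, the number of atoms $p^\nu$ with $\nu$ in that class is the same modulo $\Pi$ for $j$ as for $B$. If $j<p^t$ is good, then for every complementary $c$ we have
\[ v(W(c,j))-\omega(c,j)\leq\Delta(g+d+t)p^t. \]
\end{proposition}

The point is that the bound does not depend on $c$. The proof has three steps.

\subsection{A degree bound}

Choose a $d$-th root $\pi_*$ of $\pi$. Let $\Omega\subset\C_\infty$ be generated over $K\F_r$ by $\pi_*$ and all $\br\fa$. Its degree $\Delta$ over $K\F_r$ is finite. It lies in a totally ramified extension of $K_\infty$. So its constant field is $\F_r$, and $v$ defines a place of $\Omega$ of degree one. We pull divisors back to $\Omega$ without changing notation. Then $\gamma_D=\br D\pi_*^{-N}$ has divisor $D-\frac Nd\infty$.

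Let $\infty_0,\dots,\infty_{d-1}$ be the places of $K\F_r$ above $\infty$, numbered so that $f\in V_D$ has expansion $\sum a_l(f)^{q^m}\pi^l$ at $\infty_m$. Let $c$ be complementary to $j$. For each atom $w$ of $j$, define a divisor of $\Omega$ by
\[ E_w=\sum_{m=0}^{d-1}\Bigl(\frac Nd-\Bigl\lfloor\frac{c_{\col w+bm}}{p-1}\Bigr\rfloor\Bigr)\infty_m. \]
If $i=\col w\bmod b$, then
\begin{equation}\label{eq:degree}
\deg E_w<\Delta\bigl(g+d+\bar c_i(j)/(p-1)\bigr).
\end{equation}
For an $\F_r$-subspace $L\subseteq\Omega$, let $L^w$ be the space of $w$-th powers of its elements. With tensor products over $\F_r$, indexed by the atoms of $j$, put
\[ \cT_D=\sum_{f\in V_D}M_c(f)\bigotimes_w(\gamma_Df)^w\in\bigotimes_w(\gamma_D\F_rV_D)^w. \]
Multiplication in $\Omega$ sends $\sum_D\cT_D$ to $W^*(c,j):=\pi_*^{-Nj}W(c,j)$. The linear functionals on $(\gamma_D\F_rV_D)^w$ are given by $(\gamma_Df)^w\mapsto\lambda_w(f)^w$, where $\lambda_w:V_D\to\F_r$ is an arbitrary $\F_q$-linear map. Pairing $\cT_D$ with such functionals gives
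\begin{equation}\label{eq:pairing}
\sum_{f\in V_D}M_c(f)\prod_w\lambda_w(f)^w.
\end{equation}

\begin{lemma}\label{l:degree}
We have $\cT_D\in\bigotimes_wL(E_w)^w$.
\end{lemma}
\begin{proof}
Suppose that $\lambda_w=a_l^{q^m}$ for one atom $w$, and that the cell $(l,\col w+bm)$ of $c$ is full. Then \eqref{eq:pairing} vanishes by Lemma \ref{l:sum}(2) and (3), whatever the other functionals are. The common kernel of these functionals lies in $L(E_w)^w$.
\end{proof}

\begin{corollary}\label{c:degree}
Suppose that $j<p^t$ and $W(c,j)\neq0$. Then $v(W(c,j))-\omega(c,j)$ is at most $\Delta(g+d+t)p^t$. So is the degree of every zero of $W^*(c,j)$ that does not lie above $\infty$.
\end{corollary}
\begin{proof}
The divisor $\dv W^*(c,j)+\sum_wwE_w$ is effective. By \eqref{eq:degree}, its degree is at most $\Delta(g+d+t)p^t$. Its multiplicity at $v$, divided by the ramification index, is
\[ v(W(c,j))-\sum_ww\lfloor c_{\col w}/(p-1)\rfloor\geq v(W(c,j))-\omega(c,j).\qedhere \]
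\end{proof}

\subsection{Separating the divisor classes}

If $D\neq D'$ lie in $\cD_N$, then $D-D'$ is not principal, even over $\overline\F_p$. Comparing divisors gives
\begin{equation}\label{eq:disjoint}
\gamma_D\overline\F_pV_D\cap\gamma_{D'}\overline\F_pV_{D'}=0.
\end{equation}

\begin{lemma}\label{l:B}
There is an integer $B$ with distinct atoms such that $W(c,B)\neq0$ for every complementary $c$ and every choice of $\cD_N$.
\end{lemma}
\begin{proof}
Put $m=g+d+|\Pic^0(X)|$ and $\delta=\Delta(g+d+m)$. Choose $B$ so that $\bar c_i(B)=(p-1)m$ for all $i$, and so that consecutive atoms have ratio greater than $\delta$.

Fix $D_0\in\cD_N$. For each $i$, the linear forms that $M_c$ contributes to $G_i$ are the Taylor coefficients along an effective divisor of degree at most $n-m+d\leq N-(2g-1)$. By Riemann--Roch they are independent on $V_{D_0}$. We can therefore choose the $\lambda_w$ so that each $G_i$ in \eqref{eq:pairing} is the $(p-1)$-th power of a product of $n$ independent linear forms. Then \eqref{eq:pairing} is non-zero for $D_0$.

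Assign distinct atoms $w(D)$ to the divisors $D\neq D_0$. By \eqref{eq:disjoint}, we can extend our functionals to the spaces $\Omega^w$ in such a way that the one indexed by $w(D)$ kills $(\gamma_D\F_rV_D)^{w(D)}$. Their tensor product kills $\cT_D$ for $D\neq D_0$ but not $\cT_{D_0}$. Thus $\sum_D\cT_D\neq0$.

By \eqref{eq:degree}, each $L(E_w)$ has a basis whose orders at the place $v$ are distinct integers in an interval of length less than $\delta$. By the choice of $B$, the products of $w$-th powers of basis elements have distinct orders. So multiplication is injective on $\bigotimes L(E_w)^w$, and Lemma \ref{l:degree} finishes the proof.
\end{proof}

\subsection{Reduction at an auxiliary prime}

Let $\F_Q$ be a finite extension of $\F_q$. Let $\Sigma\subseteq X(\F_Q)$ be a set of points with local parameters defined over $\F_Q$, and let $a_{P,l}$ be the $l$-th Taylor coefficient at $P\in\Sigma$. Suppose that $N>2g-2$ and that the divisors in $\cD_N$ avoid $\Sigma$. For $\beta\in\Z_{\geq0}^\Sigma$ with sum $(p-1)n$, define a form on each $V_D$ by
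\[ G_\beta=\prod_{P\in\Sigma}\ \prod_{0\leq m<\beta_P}a_{P,\lfloor m/(p-1)\rfloor}. \]
We write $\{G_\beta\}_D$ for its top coefficient in fixed coordinates on $V_D$.

\begin{lemma}\label{l:periodic}
Let $\Pi=(p-1)(Q-1)|\Pic^0(X_{\F_Q})|$. If $\beta$ and $\beta'$ both have sum $(p-1)n$ and are congruent modulo $\Pi$, then $\{G_{\beta'}\}_D=\epsilon\{G_\beta\}_D$, with $\epsilon\neq0$ independent of $D\in\cD_N$.
\end{lemma}
\begin{proof}
Work over $\overline\F_p$. Put $E=\sum\lfloor\beta_P/(p-1)\rfloor P$, and define $E'$ in the same way. Then $E'-E=\dv\phi$, where $\phi$ is the $(Q-1)$-th power of a function defined over $\F_Q$. If $H^1(D-E)\neq0$, both sides vanish by Lemma \ref{l:sum}(3).

Let $D$ be any divisor avoiding $\Sigma$ with $H^1(D-E)=0$. The Taylor coefficients identify $\det L(D)$ with $\det L(D-E)$ and with $\det L(D-E')$. So the isomorphism $\phi:L(D-E)\to L(D-E')$ has a determinant $\delta_D\neq0$. This isomorphism preserves leading coefficients at the points of $\Sigma$, since those of $\phi$ equal $1$. For $D\in\cD_N$, Lemma \ref{l:sum}(3) then gives $\{G_\beta\}_D=\delta_D^{p-1}\{G_{\beta'}\}_D$.

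For a point $P\notin\Sigma$, the quotients $L(D+P-E)/L(D-E)$ and $L(D+P-E')/L(D-E')$ are both identified with $L(D+P)/L(D)$, and $\phi$ acts by $\phi(P)$. Hence $\delta_{D+P}=\phi(P)\delta_D$. The product of the values of $\phi$ over an $\F_Q$-rational divisor avoiding $\Sigma$ is $1$. Comparing two elements of $\cD_N$ with a common rational upper bound, we see that they have the same $\delta_D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:nonvanishing}]
Take $B$ from Lemma \ref{l:B}. Let $\fp$ be a prime of $A$ of large degree, and let $\mathfrak P$ be a place of $\Omega$ above it. By Corollary \ref{c:degree}, we may assume that no $W^*(c,B)$ vanishes at $\mathfrak P$. We may also assume $B<q^{\deg\fp}$. Choose all $\cD_N$ prime to $\fp$. Let $\F_Q$ be the residue field of $\mathfrak P$, write $Q=p^\tau$, and let $\Pi$ be as in Lemma \ref{l:periodic}. By Corollary \ref{c:degree}, it suffices to prove $W^*(c,j)\neq0$ for good $j$.

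Let $\varpi\in K$ be a uniformizer at $\fp$. Using expansions in $\varpi$, with columns taken modulo $b\deg\fp$, define counts $c'(j)$ and functions $M'_{c'}$ as we did at $\infty$. Expand $f^j$ as a sum over placements at $\fp$. By Lemma \ref{l:sum}, a placement with $p$ atoms in one cell contributes zero to $\sum_fM_c(f)f^j$. Among the other placements, the weight is minimal exactly when the atoms are stacked, largest first. So $W^*(c,j)$ is a power of $\varpi$ times an element that is integral at $\mathfrak P$, with residue a non-zero multiple of
\begin{equation}\label{eq:residue}
\sum_{D}\gamma_D(\mathfrak P)^j\sum_{f\in V_D}M_c(f)M'_{c'(j)}(f).
\end{equation}

Let $j$ be good. Then $j\equiv B\bmod Q-1$ and $c'(j)\equiv c'(B)\bmod\Pi$. The entries of $c'(B)$ are $0$ or $1$, so $c'(j)\geq c'(B)$. Define $\tilde c$ by adding $\bar c_i(j)-\bar c_i(B)$ to $c_i$ for $0\leq i<b$. Then $\tilde c\equiv c\bmod\Pi$, and $\tilde c$ is complementary to $B$ with the same $n$.

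Apply Lemma \ref{l:sum}(2), and then Lemma \ref{l:periodic} to each $G_i$, with $\Sigma$ the set of points above $\infty$ and $\fp$. We find that \eqref{eq:residue} is a non-zero multiple of the same expression for $(\tilde c,B)$. Since $M'_{c'(B)}(f)=f(\mathfrak P)^B$, that expression is the value of $W^*(\tilde c,B)$ at $\mathfrak P$. This value is non-zero.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{t:main}}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
Fix an integer $C_0$ with $p^{C_0-e-1}>2H\Delta(g+d+1)$. For $t\geq1$ put $t^+=t+\lceil\log_pt\rceil+C_0$. Let $Y_t$ be the open set of $y$ for which $y\bmod p^t$ is good and the digits in positions $t,\dots,t^+-1$ vanish. Define
\[ U=\bigcup_{t\geq1}\bigl(Y_t\cap U(t^+)\bigr). \]
Let $y\in Y_t\cap U(t^+)$. Then $u=p^{t^+-e-1}$ is not an atom of $y$, and $u/(2H)>\Delta(g+d+t)p^t$. By Propositions \ref{p:slack} and \ref{p:nonvanishing}, we may apply Proposition \ref{p:low} at time $t^+$. For all large $N$ it gives
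\[ v(S_N(y))\leq h_y(n)+\Delta(g+d+t)p^t. \]

It remains to show that $\bigcup Y_t$ has measure one. Put $t_m=\lceil3m\log_2m\rceil$. For large $m$ we have $t_{m-1}^+\leq t_m-\tau\Pi$. Whatever the earlier digits are, some choice of the $\tau\Pi$ digits preceding position $t_m$ makes $y\bmod p^{t_m}$ good. So, conditionally on the digits below position $t_{m-1}^+$, the event $Y_{t_m}$ has probability at least $p^{-\tau\Pi-C_0-1}/t_m$. Since $\sum1/t_m$ diverges, almost surely one of these events occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(4)]
Fix $1\leq m\leq d$ and a large integer $G$. Almost every $y$ lies in $U$ and has infinitely many atoms $w$ with the following properties: $\col w=0$, no other atom lies in $[p^{-G}w,p^Gw]$, and the sum $j$ of the smaller atoms is congruent to $-q^m$ modulo $r-1$.

Let $n_-$ and $n_+$ be the largest ranks of compositions in $j$ and in $j+w$. By the criterion in terms of the slack,
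\[ n_-=\min_i\bigl(\mu_i([q^m])+\mu_i(j)\bigr),\qquad n_+=\min_i\bigl(\mu_i(q^m-1)+\mu_i(j)+\mu_i(w)\bigr)=n_-+m. \]
The rank $n_-$ is attained by stacking the atoms of $j$ from level $1$ upwards. The rank $n_+$ is attained by putting $w$ on level $1$ and stacking the atoms of $j$ from level $2$ upwards. Thus, with $\varepsilon\to0$ as $G\to\infty$,
\[ h(n_-)\leq\varepsilon w,\qquad w\leq h(n)\leq(1+\varepsilon)w\quad(n_-<n\leq n_+). \]
Also $h(n_++1)\geq p^Gw$, so Proposition \ref{p:growth} gives $h(n_++a)\geq p^Gwa/d$ for $a\geq1$. By parts (1) and (2), when $G$ and $w$ are large, the line through the points $(N,v(S_N(y)))$ with $n=n_\pm$ lies strictly below all the other points. It is therefore a segment of $\NP_y$ of length $m$.
\end{proof}

\section{Exceptional exponents}\label{s:exceptional}

\subsection{Theta functions}\label{ss:theta}

For $p=2$, Lemma \ref{l:sum} expresses our sums through determinants. Such determinants appear in the product formula of Pink and Thakur \cite{Thakur}. Their link with theta functions was used in a related setting by Anderson \cite{Anderson}.

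Let $n>2g-2$ and $n\geq1$, and fix $D_0\in\cD_N$. For an effective divisor $E$ of degree $n$ that avoids the divisors in $\cD_N$, put
\[ \vartheta_D(E)=\det\bigl(V_D\to H^0(\mathcal O_E)\bigr), \]
after extending scalars to the field of definition of $E$. We use an $\F_q$-basis of $V_D$, and the same basis of $H^0(\mathcal O_E)$ for all $D$. This map computes the cohomology of $D-E$. So $\vartheta_D$ is a local equation for the pullback to $\Sym^nX$ of the theta divisor $\Theta_D=\{[E]:L(D-E)\neq0\}\subset\Pic^n$.

For distinct points $P_1,\dots,P_n$, the ratio $\vartheta_D/\vartheta_{D_0}$ is a quotient of two determinants $\det(f_a(P_i))$. Its divisor is the pullback of $\Theta_D-\Theta_{D_0}$, minus $D-D_0$ in each variable. Hence, if $\alpha\in K$ has divisor $m(D-D_0)$, then
\begin{equation}\label{eq:R}
\bigl(\vartheta_D(E)/\vartheta_{D_0}(E)\bigr)^m\prod_{P\in E}\alpha(P)=R_D([E])
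\end{equation}
for a rational function $R_D$ on $\Pic^n$, defined over $\F_q$, with divisor $m(\Theta_D-\Theta_{D_0})$. Here we use that $\Sym^nX$ is a projective bundle over $\Pic^n$.

Let $J$ be the Jacobian of $X$ and let $F$ be the $q$-power Frobenius. Let $\xi\in X(\F_r[\![\pi]\!])$ be the tautological point, which reduces to $\infty_0$.

\subsection{Curves over \texorpdfstring{$\F_2$}{F2}}

Let $q=2$. For $y=\sum y_\nu2^\nu$ with $y_\nu\in\{0,1\}$, define
\[ x_y=\sum_{\nu\geq0}y_\nu F^\nu[\xi-\infty_0]\in J(\F_r[\![\pi]\!]). \]
The series converges in the formal group of $J$.

\begin{proposition}\label{p:generic}
If $y$ is irrational, then $x_y$ lies in no proper closed subvariety of $J$ defined over $\overline\F_2$.
\end{proposition}

The first half of the proof is a descent in the style of Abramovich and Voloch \cite{AV}. We use Rosenlicht's theorem \cite{Rosenlicht}: if an algebraic group acts on an irreducible variety, then some invariant dense open subset admits a morphism to a variety whose geometric fibers are the orbits.

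\begin{proof}
We work over $\overline\F_2$. Put $\cK=K\overline\F_2$ and $\cL=\overline\F_2(\!(\pi)\!)$. Let $Z$ be the Zariski closure of $x_y$ in $J_\cK$, and suppose that $Z\neq J_\cK$. For $j=y\bmod2^t$ we have $x_j\in J(\cK)$ and $x_y-x_j\in J(\cL^{2^t})$. The fields $\cK$ and $\cL^{2^t}$ are linearly disjoint over $\cK^{2^t}$, as one sees from the basis $1,\pi,\dots,\pi^{2^t-1}$. So $Z-x_j$ is defined over $\cK^{2^t}$.

Let $J$ act on its Hilbert scheme by translation. Apply Rosenlicht's theorem to the closure over $\overline\F_2$ of the orbit of $[Z]$. The invariant open set contains this orbit. The image of $[Z]$ in the quotient equals that of $[Z-x_j]$ for every $t$, so it is defined over $\bigcap_t\cK^{2^t}=\overline\F_2$. Thus $[Z]$ lies in the orbit $J'$ of an $\overline\F_2$-point. This orbit is a quotient abelian variety $\varphi:J\to J'$. It is non-zero because $Z\neq J_\cK$. For all $t$ we have
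\[ [Z]-\varphi(x_j)\in J'(\cK^{2^t}). \]

Identify $J'(\cK)/J'(\overline\F_2)$ with $\Hom(J,J')$. The points over $\cK^{2^t}$ correspond to the homomorphisms that factor through $F^t$. So there are $\psi_t\in\Hom(J,J')$ with
\[ \psi_0=\varphi\sum_{\nu<t}y_\nu F^\nu+\psi_tF^t,\qquad\text{hence}\qquad\psi_t=y_t\varphi+\psi_{t+1}F. \]
Polarizations give the lattice $\Hom(J,J')$ a Euclidean norm with $\|\psi F\|=\sqrt2\,\|\psi\|$ \cite[\S21]{Mumford}. Thus the $\psi_t$ are bounded, and $\psi_t=\psi_{t'}$ for some $t<t'$.

As $y$ is irrational, there is a least $\nu\geq0$ with $y_{t+\nu}\neq y_{t'+\nu}$. Iterate the recursion from $t$ and from $t'$, subtract, and cancel $F^\nu$. For every $s\geq1$ we get
\[ \varphi\circ(\pm1+FP_s(F))\in\Hom(J,J')F^s \]
with $P_s\in\Z[T]$. But $\pm1+FP_s(F)$ is an automorphism of $\ker F^s$. So $\varphi$ kills $\ker F^s$ for all $s$. Then $\varphi=0$, a contradiction.
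\end{proof}

\begin{proposition}\label{p:bounded}
Let $y$ be irrational. There is a constant $C$ such that $v(W(c,j))-\omega(c,j)\leq C$ for all sufficiently large $t$ and all $c$ complementary to $j=y\bmod2^t$.
\end{proposition}
\begin{proof}
Suppose that the left side tends to infinity along a sequence of pairs $(c,j)$ with $t\to\infty$. Then $n\to\infty$ as well. Consider the divisor of degree $n$ over $\F_r[\![\pi]\!]$ given by
\[ E=\sum_mc_m\infty_m+\sum_{\nu<t}y_\nu F^\nu\xi. \]
By Lemma \ref{l:sum}, $\sum_fM_c(f)f^j$ is the determinant of the linear forms $a_l^{2^m}$ for $l<c_m$, and $f\mapsto f^w$ for the atoms $w$ of $j$. These are the Taylor coefficients and values of $f$ along $E$. Compute $\vartheta_D(E)$ in an integral basis of $H^0(\mathcal O_E)$. Up to a unit independent of $D$, the determinant is then $\vartheta_D(E)$ times the Vandermonde product
\[ \prod_w\pi^{wc_{\col w}}\prod_{w<w',\ \col w=\col w'}(\pi^w-\pi^{w'}), \]
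whose valuation is $\omega(c,j)$.

Identify $\Pic^n$ with $J$ over $\F_r$ by subtracting the reduction of $E$. Then $[E]$ becomes $x_j$. Define $R_D$ by \eqref{eq:R} with $m=H$ and the $1$-unit $\alpha=(\br D/\br{D_0})^H$. The divisors $\Theta_D$ are $\F_r$-rational translates of one divisor, and they determine the $R_D$ up to $\F_r^\times$. After numbering the classes and passing to a subsequence, we may assume that the $\Theta_D$ and $R_D$ do not vary.

By Proposition \ref{p:generic}, the limit $x_y$ of the $x_j$ lies on no $\Theta_D$. So $v(\vartheta_{D_0}(E))$ is eventually bounded. We have
\[ v(W(c,j))-\omega(c,j)=v(\vartheta_{D_0}(E))+v\Bigl(\sum_D\beta_D\Bigr),\qquad \beta_D=\frac{\br D^j\vartheta_D(E)}{\br{D_0}^j\vartheta_{D_0}(E)}, \]
and $\beta_D^H=R_D(x_j)$. Along a further subsequence, the $\beta_D$ converge to $H$-th roots of the $R_D(x_y)$ whose sum is zero. Since $x_y$ is a generic point, some $H$-th roots of the functions $R_D$ themselves have sum zero.

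Fix a member of the sequence with $n\geq|\Pic^0(X)|$. Let $\widetilde X$ be the curve with function field $\Omega\overline\F_2$, and pull the relation back along the dominant map $\widetilde X^n\to J$. There the $H$-th roots of $R_D$ are constant multiples of the quotient of $\det((\gamma_Df_a)(P_i))$ by the same determinant for $D_0$. So the lines $\bigwedge^n(\gamma_D\overline\F_2V_D)$ satisfy a linear relation with all coefficients non-zero.

Choose $n$ functionals that form a dual basis for $\gamma_{D_0}\overline\F_2V_{D_0}$. By \eqref{eq:disjoint}, we can extend them so that each of the other spaces is killed by one of them. Pairing the relation with their wedge product gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Let $y$ be irrational and take $C$ from Proposition \ref{p:bounded}. Infinitely many digits of $y$ vanish. So we can choose a power $u>2HC$ of $2$ that is not an atom, and then a large $t$ with $u<2^t/r$.

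Suppose that the slack for $n$ is positive at time $t$. Stacking the remaining atoms gives a placement of rank at least $n+1$. By Lemma \ref{l:stacked}, each of these atoms lies at most $t$ levels above its greedy level. So $h(n+1)\leq h(n)+t2^t$. The slopes of $\DP_y$ tend to infinity by Proposition \ref{p:growth}, so this happens at only finitely many vertices of $\DP_y$.

At all other large vertices, Proposition \ref{p:low} gives $\NP_y\leq\DP_y+C$. By convexity $y$ is not exceptional. The last assertion follows from Theorem \ref{t:main}(3).
\end{proof}

\subsection{An elliptic curve over \texorpdfstring{$\F_4$}{F4}}

\begin{proof}[Proof of Theorem \ref{t:example}]
The group $X(\F_4)$ is $(\Z/3\Z)^2$. For an affine point $P=(a,a')$, the tangent $L_P=Y+a^2x+a'^2$ has divisor $3P-3\infty$. Put $L_\infty=1$. The two points with first coordinate $a$ have tangents $L$ and $L+1$, and
\[ L^3+(L+1)^3=L^2+L+1=(x+a)^3+1. \]
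The sum of these expressions over $a\in\F_4$ is $1$. Therefore
\begin{equation}\label{eq:tangents}
\sum_{P\in X(\F_4)}L_P^3=0.
\end{equation}

Write $I=\{\nu_1<\nu_2<\cdots\}$ and let $N\geq2$. Here $n=N$. Put $j=9\sum_{i\leq N}4^{\nu_i}$ and $E=\sum_{i\leq N}F^{\nu_i}\xi$. Since $3\mid j$, we have
\[ S_N(j)\equiv\sum_{D\in\cD_N}\br D^j\sum_{f\in V_D}f^j\mod\pi^j. \]
Let $\delta_D=\det(f_a^{4^{\nu_i}})$ for a basis $f_a$ of $V_D$. We have $f^j=\prod f^{4^{\nu_i}}\cdot\bigl(\prod f^{4^{\nu_i+1}}\bigr)^2$. So by Lemma \ref{l:sum} the inner sum is $\delta_D(\delta_D^4)^2=\delta_D^9$.

Identify $\Pic^N$ with $X$. Then $\Theta_D$ is the point $P$ given by the class of $D$. Choose $D_0$ with $P=\infty$. We have $[E]\neq\infty$, since the terms $F^{\nu_i}\xi$ have distinct valuations in the formal group. Apply \eqref{eq:R} with $m=3$ and $\alpha=(\br D/\br{D_0})^3$. Then $R_D\in\F_4^\times L_P$, and so
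\[ \br D^j\delta_D^9=\br{D_0}^j\delta_{D_0}^9\,L_P([E])^3. \]
By \eqref{eq:tangents}, $v(S_N(j))\geq j$. The class number is odd, so every $\br\fa$ lies in $K_\infty$. Hence
\[ v(S_N(y))\geq\min(j,4^{\nu_{N+1}})\geq16\cdot4^{\nu_{N-1}}. \]

On the other hand, the composition given by $m_l=9\cdot4^{\nu_{N-l}}$ for $1\leq l<N$ has rank $N$. Using $\nu_{N-1}\geq N-2$, we obtain
\[ h_y(N)\leq9\cdot4^{\nu_{N-1}}\sum_{l=1}^{N-1}l\,4^{1-l}=4^{\nu_{N-1}}\bigl(16-(3N+1)4^{2-N}\bigr)\leq v(S_N(y))-3N-1. \]
Thus $\NP_y(N)\geq\DP_y(N)+3N-3$ for all $N\geq0$, and $y$ is exceptional.
\end{proof}

\end{document}
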